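\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Bbox}{Box}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Half-open cones and stringy Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} and Payne proved that the stringy Betti numbers of a complete
Gorenstein toric variety form the $\delta$-vector of a polyhedral region. We
deduce this directly from the definitions: each maximal cone of a toric
resolution contributes the same product to both sides. The same argument
gives their formula for the $\delta$-vector in terms of a triangulation.
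\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $N$ of rank $d\geq 1$ and a complete fan $\Sigma$ in
$N_\RR=N\otimes\RR$ whose complex toric variety $X=X(\Sigma)$ is Gorenstein.
This condition provides a function $\psi\colon N_\RR\to\RR$ that is linear on
each cone, integral on $N$, and equal to $1$ at the primitive generators of
the rays. Put $Q=\{x\in N_\RR\mid\psi(x)\leq 1\}$ and
\[
  \delta_Q(t)=\sum_i\delta_it^i
  =(1-t)^{d+1}\sum_{m\geq 0}\#(mQ\cap N)\,t^m .
\]
It is classical that $\delta_Q(t)$ is a polynomial of degree at most $d$ with
nonnegative coefficients (we recover this in Section~3). One calls
$\delta_Q=(\delta_0,\ldots,\delta_d)$ the $\delta$-vector of $Q$.

The region $Q$ need not be convex, but every reflexive polytope $P$ occurs as
such a region, with $\Sigma$ the fan over its faces. A conjecture of Hibi
\cite[p.~111]{Hibi} predicted that $\delta_P$ is then unimodal.
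Musta\c{t}\u{a} and Payne \cite{MP} disproved it with the following polytope.

\begin{example}\label{six}
Take $f=(\frac13,\ldots,\frac13)\in\RR^6$ and $N=\ZZ^6+\ZZ f$. The prism with
vertices $e_i$ and $e_i-f$, for $1\leq i\leq 6$, is reflexive and has
$\delta$-vector $(1,6,8,6,8,6,1)$.
\end{example}

They were led to it by their main theorem, which compares $\delta_Q$ with
Batyrev's stringy $E$-function. Our purpose is to give a simpler proof of
that theorem.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{main}
If $X$ is a complete Gorenstein toric variety, then
$E_{\st}(X;w,z)=\delta_Q(wz)$. In particular, the stringy Betti number of $X$
in degree $2i$ is $\delta_i$.
\end{theorem}

The reflexive case goes back to Batyrev and Dais \cite[Theorem 7.2]{BD}, who
used inclusion--exclusion and an earlier definition of the stringy invariants
built from Ehrhart series. The proof in \cite{MP} has two ingredients. The
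first is Batyrev's expression for $E_{\st}$ as a sum over lattice points
\cite[Theorem 4.3]{Bat}, which yields $E_{\st}=t^d\delta_Q(t^{-1})$ for
$t=wz$. The second is the symmetry $\delta_i=\delta_{d-i}$, obtained from
Ehrhart reciprocity for polyhedral complexes homeomorphic to a ball. One can
get the symmetry instead from Poincar\'e duality if $X$ is projective
\cite[Theorem 3.7]{Bat}, or from Stapledon's argument by M\"obius inversion
\cite[Section 2]{Sta}. A different route passes through orbifold cohomology,
by way of \cite{Yas} and \cite{BCS}; see \cite{Karu}.

We need neither ingredient. On a toric resolution, $E_{\st}$ is by definition
a sum over cones, while $\delta_Q$ is a sum over lattice points. We assign
each lattice point to a maximal cone by pushing it slightly in a generic
direction $\xi$, and each cone to a maximal cone by pushing it in the
direction $-\xi$. The two sums then agree term by term, because
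\[
  1+\frac{1}{y-1}=\frac{y}{y-1}.
\]

Both assignments are well known. The first is the half-open decomposition of
K\"oppe and Verdoolaege \cite{KV}, applied to boundaries of polytopes by Bajo
and Beck \cite{BB}. The second is the combinatorial form of the
Bia\l ynicki-Birula decomposition (compare \cite[Section 5.2]{Fu}). Playing
one direction against its opposite is also the standard device for proving
the Dehn--Sommerville relations and reciprocity; see \cite[Chapter 5]{BS}.
What we add is the observation that, on a smooth fan, these assignments match
the definitions of $E_{\st}$ and $\delta_Q$ directly.

The same assignments give the second theorem of \cite{MP}. Let $\cT$ be a
triangulation of $\partial Q$ with vertices in $N$. The cones over its faces
form a complete simplicial fan $\Delta$. For $F\in\cT$, the cones containing
$F$ project to a complete fan $\Delta_F$ in $N_\RR/\operatorname{span}F$,
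with $h$-polynomial
\[
  h_{\Delta_F}(t)=\sum_{\tau\in\Delta,\ \tau\supseteq F}(t-1)^{\codim\tau}.
\]
Write $\Bbox(F)$ for the set of linear combinations of the vertices of $F$
with all coefficients in $(0,1)$. We allow the empty face, for which
$\Bbox(\emptyset)=\{0\}$ and $h_{\Delta_\emptyset}=h_\cT$.

\begin{theorem}[{\cite[Theorem 1.3]{MP}}]\label{box}
Every such triangulation $\cT$ satisfies
\[
  \delta_Q(t)=\sum_{F\in\cT}\ \sum_{b\in\Bbox(F)\cap N}
  t^{\psi(b)}\,h_{\Delta_F}(t).
\]
\end{theorem}

This is a version of the formula of Betke and McMullen \cite{BM}; see
\cite[Section 3]{Pay}. It already has a short elementary proof in \cite{MP},
with which ours shares the use of fractional parts, and we include it for
completeness. We end by computing Example~\ref{six}, and its analogues in all
even dimensions, without any triangulation.

\section{$\delta$-vectors and toric resolutions}

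We begin with the definition of $E_{\st}$, and write $t=wz$. Let
$\rho\colon Y\to X$ be a resolution whose exceptional locus is a simple
normal crossing divisor with components $D_j$, and let
$K_Y=\rho^*K_X+\sum_j a_jD_j$. For a set $J$ of indices, let $D_J^\circ$
consist of the points of $Y$ that lie on $D_j$ exactly when $j\in J$. Then
\[
  E_{\st}(X;w,z)=\sum_J E(D_J^\circ;w,z)\prod_{j\in J}\frac{t-1}{t^{a_j+1}-1},
\]
and any such resolution may be used \cite[Definition 3.1 and Theorem
3.4]{Bat}. Here $E$ is the Hodge--Deligne polynomial, which is additive over
stratifications and takes the value $(t-1)^k$ on $(\CC^*)^k$. When $E_{\st}$
is a polynomial, the stringy Betti number in degree $j$ is $(-1)^j$ times the
sum of its coefficients of total degree $j$ in $w$ and $z$.

Denote by $V(\tau)$ the set of primitive generators of the rays of a cone
$\tau$. We use the following standard facts from toric geometry
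\cite[Section 3.2 and Chapter 11]{CLS}. One may take $Y=X(\Delta)$, where
$\Delta$ subdivides $\Sigma$ and $V(\sigma)$ is a basis of $N$ for every
maximal cone $\sigma\in\Delta$. The invariant divisor $D_v$ attached to a
primitive generator $v$ has coefficient $\psi(v)-1$ in $K_Y-\rho^*K_X$. The
orbit attached to $\tau\in\Delta$ is a torus of dimension $d-|V(\tau)|$. It
lies in $D_v$ if $v\in V(\tau)$, and is disjoint from $D_v$ otherwise.

If $D_v$ is not exceptional, then $\psi(v)=1$, so inserting the factor
$(t-1)/(t^{\psi(v)}-1)$ changes nothing. Hence the definition, written orbit
by orbit as in \cite[Section 4]{Bat}, reads
\begin{equation}\label{cones}
  E_{\st}(X;w,z)=(t-1)^d\sum_{\tau\in\Delta}\ \prod_{v\in V(\tau)}
  \frac{1}{t^{\psi(v)}-1}.
\end{equation}
On the other side, a lattice point $x$ belongs to $mQ$ exactly when
$m\geq\psi(x)$, so it contributes $t^{\psi(x)}/(1-t)$ to
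$\sum_m\#(mQ\cap N)t^m$. Hence, as noted in \cite{MP}, the definition of
$\delta_Q$ reads
\begin{equation}\label{points}
  \delta_Q(t)=(1-t)^d\sum_{x\in N}t^{\psi(x)}.
\end{equation}

One lemma suffices to compare these sums, and it holds for any complete
simplicial fan $\Delta$. From now on $\sigma$ always denotes a maximal cone
of $\Delta$. Choose $\xi\in N_\RR$ outside the linear spans of the nonmaximal
cones. For each $\sigma$, all coefficients in the expansion
$\xi=\sum_{v\in V(\sigma)}\xi_vv$ are nonzero, and their signs split
$V(\sigma)$ into two sets $\sigma_+$ and $\sigma_-$. Put
\[
  C_\sigma=\sum_{v\in\sigma_+}\RR_{\geq0}\,v+\sum_{v\in\sigma_-}\RR_{>0}\,v .
\]

\begin{lemma}\label{push}
\textup{(a)} Each $x\in N_\RR$ lies in $C_\sigma$ for exactly one $\sigma$.

\textup{(b)} Each $\tau\in\Delta$ satisfies
$\sigma_+\subseteq\tau\subseteq\sigma$ for exactly one $\sigma$.
\end{lemma}

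\begin{proof}
Taking coordinates in the basis $V(\sigma)$, we see that $x\in C_\sigma$ if
and only if $x+\varepsilon\xi$ is interior to $\sigma$ for all small
$\varepsilon>0$. By the choice of $\xi$, the line $x+\RR\xi$ meets each
nonmaximal cone at most once, so some segment
$\{x+\varepsilon\xi\mid 0<\varepsilon<\varepsilon_0\}$ avoids them all. Since
the segment is connected and $\Delta$ is complete, it lies in the interior of
exactly one $\sigma$. This proves (a).

For (b), let $x=\sum_{v\in V(\tau)}v$. Then $x\in\sigma$ if and only if
$\tau\subseteq\sigma$, and in that case the positive coordinates of $x$ are
those indexed by $V(\tau)$. Now apply (a) to $x$ with $-\xi$ in place of
$\xi$, which interchanges $\sigma_+$ and $\sigma_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta$ be the fan of the resolution, and put $y_v=t^{\psi(v)}$. Group
the lattice points in \eqref{points} by Lemma~\ref{push}(a). Since
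$V(\sigma)$ is a basis of $N$ and $\psi$ is linear on $\sigma$, the sum over
$C_\sigma\cap N$ is a product of geometric series. Thus
\[
  \delta_Q(t)=(1-t)^d\sum_\sigma\
  \prod_{v\in\sigma_+}\frac{1}{1-y_v}\prod_{v\in\sigma_-}\frac{y_v}{1-y_v}.
\]
Group the cones in \eqref{cones} by Lemma~\ref{push}(b). Those assigned to
$\sigma$ are generated by $\sigma_+$ together with an arbitrary subset of
$\sigma_-$. Thus
\[
  E_{\st}(X;w,z)=(t-1)^d\sum_\sigma\
  \prod_{v\in\sigma_+}\frac{1}{y_v-1}
  \prod_{v\in\sigma_-}\Bigl(1+\frac{1}{y_v-1}\Bigr).
\]
For each $\sigma$, the $d$ factors in the second formula are the negatives of
the $d$ factors in the first. As $(t-1)^d=(-1)^d(1-t)^d$, the two expressions
are equal.
\end{proof}

\section{$\delta$-vectors via triangulations}

Now let $\Delta$ be the fan over the faces of $\cT$. The vertices of $\cT$
are primitive, because $\psi$ is integral on $N$ and equals $1$ on
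$\partial Q$. Since $\psi=1$ on every simplex of $\cT$, homogeneity gives
$\psi(\sum_v a_vv)=\sum_v a_v$ on every cone of $\Delta$, whether or not
$\Delta$ refines $\Sigma$. Choose $\xi$ for this fan as in Section~2.

\begin{proof}[Proof of Theorem \ref{box}]
Separating the fractional and integer parts of its coordinates, we write a
lattice point of $\sigma$ uniquely as $b+\sum_{v\in V(\sigma)}n_vv$, where
$n_v\in\ZZ_{\geq0}$ and $b\in\Bbox(F)\cap N$ for a face $F\subseteq\sigma$ of
$\cT$. Such a point lies in $C_\sigma$ exactly when $n_v\geq1$ for all
$v\in\sigma_-\setminus F$. Therefore \eqref{points} and Lemma~\ref{push}(a)
give
\begin{equation}\label{positive}
  \delta_Q(t)=\sum_{F\in\cT}\ \sum_{b\in\Bbox(F)\cap N}t^{\psi(b)}
  \sum_{\sigma\supseteq F}t^{|\sigma_-\setminus F|}.
\end{equation}
By Lemma~\ref{push}(b), each cone containing $F$ arises exactly once by
choosing $\sigma\supseteq F$ and deleting a subset $S$ of
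$\sigma_-\setminus F$ from its generators. Its codimension is $|S|$, so
\[
  h_{\Delta_F}(t)
  =\sum_{\sigma\supseteq F}\ \sum_{S\subseteq\sigma_-\setminus F}(t-1)^{|S|}
  =\sum_{\sigma\supseteq F}t^{|\sigma_-\setminus F|}.\qedhere
\]
\end{proof}

Replacing $\xi$ by $-\xi$ in the last formula shows that $h_{\Delta_F}$ is
palindromic, so it does not matter in which order one lists the $h$-vector.
Also, the exponents in \eqref{positive} are integers between $0$ and $d$,
because $\psi(b)$ is at most the number of vertices of $F$. Since the complex
$\partial Q$ can be triangulated without new vertices, this proves that
$\delta_Q(t)$ is a polynomial of degree at most $d$ with nonnegative
coefficients.

\begin{example}
Let $d=2m$, $f=(\frac1m,\ldots,\frac1m)\in\RR^d$ and $N=\ZZ^d+\ZZ f$, and let
$P$ be the prism with vertices $e_i$ and $e_i-f$, for $1\leq i\leq d$. In
\cite{MP}, $\delta_P$ is found from Theorem~\ref{box}, a regular
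triangulation, and the unimodality of the $h$-vector of that triangulation.
It can also be read off from \eqref{points}.

Write $s(x)=x_1+\cdots+x_d$, so that $s(f)=2$. A point $x$ lies in $P$ if and
only if $x+\lambda f$ lies in the convex hull of the $e_i$ for some
$\lambda\in[0,1]$. This forces $\lambda=(1-s(x))/2$, so $P$ is defined by
\[
  \pm s(x)\leq 1,\qquad s(x)-d\,x_i\leq 1\quad(1\leq i\leq d).
\]
These linear forms are integral on $N$. Hence $P$ is reflexive, and $\psi$ is
their maximum.

Each $x\in N$ is uniquely of the form $u+kf$, where $k\in\ZZ$ and
$u\in\ZZ_{\geq0}^d$ has a zero coordinate; namely, $k=m\min_ix_i$. With
$a=s(u)$ we get $\psi(x)=\max\{a,|a+2k|\}$. As $k$ varies, this takes the
value $a$ exactly $a+1$ times, and each of the values $a+2,a+4,\ldots$ twice.
The vectors $u$ have generating function
$U(t)=\sum_ut^{s(u)}=(1-t^d)/(1-t)^d$, and so
\begin{align*}
  \delta_P(t)
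  &=(1-t)^d\Bigl(U(t)+tU'(t)+\frac{2t^2}{1-t^2}\,U(t)\Bigr)\\
  &=(1-t^d)+d\,(t+t^2+\cdots+t^{d-1})+2\,(t^2+t^4+\cdots+t^d).
\end{align*}
Thus $\delta_P=(1,d,d+2,d,\ldots,d+2,d,1)$, which is not unimodal for
$m\geq3$. The case $m=3$ is Example~\ref{six}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} E.~Bajo and M.~Beck, \emph{Boundary $h^*$-polynomials of
rational polytopes}, arXiv:2206.04175.

\bibitem{Bat} V.~Batyrev, \emph{Stringy Hodge numbers of varieties with
Gorenstein canonical singularities}, Integrable systems and algebraic
geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem{BD} V.~Batyrev and D.~Dais, \emph{Strong McKay correspondence,
string-theoretic Hodge numbers and mirror symmetry}, Topology \textbf{35}
(1996), 901--929.

\bibitem{BS} M.~Beck and R.~Sanyal, \emph{Combinatorial reciprocity
theorems}, Grad. Stud. Math. 195, Amer. Math. Soc., 2018.

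\bibitem{BM} U.~Betke and P.~McMullen, \emph{Lattice points in lattice
polytopes}, Monatsh. Math. \textbf{99} (1985), 253--265.

\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring
of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005),
193--215.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad.
Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math.
Stud. 131, Princeton Univ. Press, 1993.

\bibitem{Hibi} T.~Hibi, \emph{Algebraic combinatorics on convex polytopes},
Carslaw Publications, 1992.

\bibitem{Karu} K.~Karu, \emph{Ehrhart analogue of the $h$-vector},
arXiv:math/0607286.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric
rational generating functions with a primal Barvinok algorithm}, Electron. J.
Combin. \textbf{15} (2008), R16.

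\bibitem{MP} M.~Musta\c{t}\u{a} and S.~Payne, \emph{Ehrhart polynomials and
stringy Betti numbers}, Math. Ann. \textbf{333} (2005), 787--795.

\bibitem{Pay} S.~Payne, \emph{Ehrhart series and lattice triangulations},
Discrete Comput. Geom. \textbf{40} (2008), 365--376.

\bibitem{Sta} A.~Stapledon, \emph{Weighted Ehrhart theory and orbifold
cohomology}, Adv. Math. \textbf{219} (2008), 63--88.

\bibitem{Yas} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold
cohomology}, Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
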